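\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\bR}{\mathbf{R}}

\title[A matrix approach to the quaternionic $H^\infty$-functional calculi]{A matrix approach to the $H^\infty$-functional calculi for the quaternionic fine structures of Dirac type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, Pinton and Schlosser constructed $H^\infty$-versions of the $S$-, the $Q$-, the $P_2$- and the $F$-functional calculus for quaternionic operators of type $(\alpha,\beta,\omega)$. We give a short and self-contained proof of their theorem that these calculi are well defined, and of the corresponding product rules. After complexification, the four kernels form the first row of the resolvent of one triangular $4\times4$ operator matrix. The product rules are then entries of a matrix product, the four regularization formulas solve one triangular linear system, and a single argument shows that they are independent of the regularizer.
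\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the spectral theory on the $S$-spectrum, functions of a quaternionic operator are defined through the Cauchy formula for slice hyperholomorphic functions, see \cite{CGK}. The fine structures of Dirac type come from the factorization $\Delta=\D\Db=\Db\D$ of the Laplacian, where
\[
\D=\partial_{q_0}+e_1\partial_{q_1}+e_2\partial_{q_2}+e_3\partial_{q_3}\qquad\text{and}\qquad\Db=\partial_{q_0}-e_1\partial_{q_1}-e_2\partial_{q_2}-e_3\partial_{q_3}.
\]
If $f$ is slice hyperholomorphic, then $\D f$ is harmonic, $\Db f$ is polyanalytic of order $2$, and $\Delta f$ is monogenic. The integral representations of $f$, $\D f$, $\Db f$ and $\Delta f$ lead to the $S$-, the $Q$-, the $P_2$- and the $F$-functional calculus. For bounded operators the last three are studied in \cite{CDPS,DP,CSS}, and Clifford versions in \cite{CDP26}. \medskip

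McIntosh's $H^\infty$-functional calculus \cite{McI,Haase} was carried over to the $S$-functional calculus in \cite{ACQS} and to the $Q$-functional calculus in \cite{MPS}. Colombo, Pinton and Schlosser \cite{CPS} obtained all four $H^\infty$-calculi for operators of type $(\alpha,\beta,\omega)$. Their main result, \cite[Theorem 4.3]{CPS}, states that every function of polynomial growth has a regularizer and that none of the four calculi depends on it. The proof rests on a study of left and right kernels, a double contour integral for changing the imaginary unit, and four quaternionic resolvent equations. It ends with a separate computation for each calculus. \medskip

The proof in this paper needs none of these steps. We complexify the space and consider
\begin{equation}\label{Eq_M}
M:=\begin{pmatrix} T&-2&4&0\\ 0&\Tb&T-\Tb&2\\ 0&0&T&0\\ 0&0&0&T\end{pmatrix},\qquad\dom(M):=\dom(T)^4.
\end{equation}
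Its first row reflects the identities $\D q=-2$, $\Db q=4$ and $\Delta q=0$. We show that the ordinary Dunford integral $\Phi(f)$ of $M$ has the first row
\[
\big(f(T),\ \D f(T),\ \Db f(T),\ \Delta f(T)\big).
\]
The classical resolvent identity gives $\Phi(gf)=\Phi(g)\Phi(f)$ for intrinsic $g$, which contains all the product rules. The four formulas defining the $H^\infty$-calculi are entries of $\Phi(e)^{-1}\Phi(ef)$, where $e$ is the regularizer. We invert $\Phi(e)$ over a ring of fractions, so that the resulting operators have exactly the domains prescribed in \cite{CPS}. Besides elementary operator theory and algebra, we use only the theorems of Cauchy and Fubini. \medskip

The ingredients have a history. Reductions of the $S$-functional calculus to the Riesz--Dunford calculus appear in the work of Gantner \cite{G}, Vasilescu \cite{V}, and Benabdi and Barraa \cite{BB}. We use stem functions as in Ghiloni and Perotti \cite{GP}. Perotti \cite{P} showed that $\D f$ is $-2$ times the spherical derivative of $f$, which is a divided difference. The matrix \eqref{Eq_M} is modelled on Opitz's formula, which reads divided differences and their Leibniz rule off functions of a bidiagonal matrix \cite{O,dB}. Our arguments for multiplicativity and regularization are the standard ones from \cite[Chapters 1 and 2]{Haase}. To our knowledge, the matrix \eqref{Eq_M} and this treatment of the fine structures are new. \medskip

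One point in the statement needs care. In \cite{CPS} the defining integrals are taken to converge for all functions of a class $\Psi_L^{3\alpha,3\beta}$. Remark \ref{rem_Divergence} shows that they need not. A regularizer must therefore be understood as a function for which these integrals exist. We cover all such regularizers, even if the integrals converge only conditionally. \medskip

\textit{Plan of the paper}: Section \ref{sec_Preliminaries} fixes the setting and computes the resolvent of $M$. Section \ref{sec_Decaying} treats decaying functions and their product rules. Section \ref{sec_Growing} contains the main result, Theorem \ref{thm_Main}, and the product rules of the $H^\infty$-calculi.

\section{Preliminaries on quaternionic functions and operators}\label{sec_Preliminaries}

Let $e_0=1,e_1,e_2,e_3$ be the standard basis of $\mathbb H$, and let $\mathbb S:=\{J\in\mathbb H\mid J^2=-1\}$. For $\theta\in(0,\pi)$ we use the sectors
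\[
\Sigma_\theta:=\{z\in\C\setminus\{0\}\mid|\arg z|<\theta\}\qquad\text{and}\qquad S_\theta:=\{x+Jy\mid x+iy\in\Sigma_\theta,\ J\in\mathbb S\}.
\]
Throughout the paper we fix $\alpha\geq\frac13$, $\beta\in(0,\frac13]$ and $0<\omega<\theta<\pi$.

\begin{defi}
A function $f:S_\theta\to\mathbb H$ is \textit{left slice hyperholomorphic}, written $f\in\mathcal{SH}_L(S_\theta)$, if
\[
f(x+Jy)=f_1(x,y)+Jf_2(x,y),\qquad x+iy\in\Sigma_\theta,\ J\in\mathbb S,
\]
where $f_1,f_2$ are $\mathbb H$-valued $C^1$-functions, even and odd in $y$ respectively, with $\partial_xf_1=\partial_yf_2$ and $\partial_yf_1=-\partial_xf_2$. It is \textit{intrinsic} if $f_1,f_2$ are real valued.
\end{defi}

The \textit{stem function} $f_\C:=f_1+if_2:\Sigma_\theta\to\mathbb H\otimes_{\mathbb R}\C$ is holomorphic. Since $|f_1|,|f_2|\leq\max_\pm|f(x\pm Jy)|$, it inherits every radial bound on $f$ up to a constant. If $g$ is intrinsic, then $g_\C$ is scalar valued and $(gf)_\C=g_\C f_\C$. \medskip

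Let $V$ be a two-sided quaternionic Banach space. We consider right linear operators $T=T_0+e_1T_1+e_2T_2+e_3T_3$, whose components $T_j$ are two-sided linear on the two-sided linear domain $\dom(T)$. We set $\Tb:=2T_0-T$ and
\[
|T|^2:=\sum_{j=0}^3T_j^2,\qquad\dom(|T|^2)=\{v\in\dom(T)\mid T_jv\in\dom(T)\text{ for all }j\}.
\]
The next definition collects the hypotheses of \cite{CPS}.

\begin{defi}\label{defi_Type}
The operator $T$, together with a dense two-sided linear subspace $D\subseteq\dom(|T|^2)$, is \textit{of type} $(\alpha,\beta,\omega)$ if the following conditions hold.
\begin{enumerate}
\item[i)] $T$ and $\Tb$ are closed, and $T_jT_l=T_lT_j$ on $\dom(|T|^2)$ for all $j,l$.
\item[ii)] If $v\in D$ and $|T|^2v\in\dom(T)$, then $T_jv\in D$ for all $j$.
\item[iii)] $Q_{c,s}(T):=s^2-2sT_0+|T|^2:D\to V$ is closed for all $s\in\mathbb H$ and bijective for $s\notin\overline{S_\omega}$.
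\item[iv)] For every $\varphi\in(\omega,\pi)$, the operator $S_L^{-1}(s,T):=(s-\Tb)Q_{c,s}^{-1}(T)$ satisfies
\begin{equation}\label{Eq_Type}
\Vert S_L^{-1}(s,T)\Vert\leq C_\varphi\begin{cases}|s|^{-\alpha},&|s|\leq1,\\ |s|^{-\beta},&|s|\geq1,\end{cases}\qquad s\notin S_\varphi\cup\{0\}.
\end{equation}
\end{enumerate}
\end{defi}

From now on $T$ is of type $(\alpha,\beta,\omega)$. The remaining kernels are
\begin{gather*}
S_L^{-1}(s,\Tb):=(s-T)Q_{c,s}^{-1}(T),\qquad F_L(s,T):=-4S_L^{-1}(s,T)Q_{c,s}^{-1}(T),\\
P_2^L(s,T):=2S_L^{-1}(s,T)\big(S_L^{-1}(s,T)+S_L^{-1}(s,\Tb)\big).
\end{gather*}

Let $X:=V\oplus iV$ be the complexification of the real Banach space $V$, and $\mathcal B(X)$ its algebra of bounded complex linear operators. We identify subspaces of $V$ and operators in $V$ with their complexifications. This respects sums, products, inverses, inclusions, closedness and strong limits. Quaternions act on $X$ by left multiplication and commute with $i$. For $J\in\mathbb S$, the operator
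\[
\Pi_J:=\tfrac12(1-iJ)
\]
is a projection with $\Pi_J+\Pi_{-J}=1$ and $J\Pi_J=\Pi_JJ=i\Pi_J$. Hence, for $z=x+iy$ and $s=x+Jy$,
\begin{equation}\label{Eq_Projection}
s\Pi_J=\Pi_Js=z\Pi_J\qquad\text{and}\qquad\Pi_Jf(s)=\Pi_Jf_\C(z).
\end{equation}

\begin{lem}\label{lem_Kernels}
For $z=x+iy\notin\overline{\Sigma_\omega}$, the inverses $R=R(z):=(z-T)^{-1}$ and $\Rb=\Rb(z):=(z-\Tb)^{-1}$ exist in $\mathcal B(X)$, commute, and satisfy bounds of the form \eqref{Eq_Type} for $z\notin\Sigma_\varphi\cup\{0\}$. Moreover, for every $J\in\mathbb S$ and $s=x+Jy$,
\begin{equation}\label{Eq_Kk}
K(s)\Pi_J=k(z)\Pi_J,
\end{equation}
where $(K,k)$ is any column of the table
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
K(s)&S_L^{-1}(s,T)&S_L^{-1}(s,\Tb)&-2Q_{c,s}^{-1}(T)&P_2^L(s,T)&F_L(s,T)\\ \hline
k(z)&R&\Rb&-2R\Rb&2R(R+\Rb)&-4R^2\Rb
\end{array}
\]
\end{lem}

\begin{proof}
Let $q:=z^2-2zT_0+|T|^2$ with domain $D$. It commutes with all quaternions, and Definition \ref{defi_Type} i) gives
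\[
q=(z-T)(z-\Tb)=(z-\Tb)(z-T)\qquad\text{on }D.
\]
The operators $q$, $Q_{c,s}(T)$ and $Q_{c,\overline s}(T)$ commute with $\Pi_{\pm J}$. By \eqref{Eq_Projection}, $q$ agrees with $Q_{c,s}(T)$ on $\Pi_JD$ and with $Q_{c,\overline s}(T)$ on $\Pi_{-J}D$. So $q:D\to X$ is bijective, and $Q_{c,s}^{-1}(T)\Pi_J=q^{-1}\Pi_J=\Pi_Jq^{-1}$. \medskip

In particular, $(z-\Tb)q^{-1}$ is a right inverse of $z-T$. For the \textit{injectivity}, let $(z-T)v=0$ and $w:=q^{-1}v$. Then $|T|^2w=v-z^2w+2zT_0w\in\dom(T)$, so $w':=(z-T)w\in D$ by Definition \ref{defi_Type} ii). Now $(z-\Tb)w'=v$ and $qw'=(z-T)v=0$. Thus $w'=0$ and $v=0$. The same argument applies to $z-\Tb$, and we obtain
\[
R=(z-\Tb)q^{-1},\qquad\Rb=(z-T)q^{-1},\qquad R\Rb=\Rb R=q^{-1}.
\]
With \eqref{Eq_Projection}, this proves \eqref{Eq_Kk} for the first three columns. The last two follow, because $R+\Rb=2(z-T_0)q^{-1}$ and $q^{-1}$ commute with $\Pi_J$. \medskip

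The \textit{bounds} follow from \eqref{Eq_Type} and the identities
\[
R=S_L^{-1}(s,T)\Pi_J+S_L^{-1}(\overline s,T)\Pi_{-J}\qquad\text{and}\qquad\Rb=-\frac12\sum_{j=0}^3e_jRe_j.
\]
The first is \eqref{Eq_Kk} for $J$ and $-J$. The second holds because $\overline a=-\frac12\sum_je_jae_j$ for $a\in\mathbb H$, and because $(z-T_0)q^{-1}$ and the $T_jq^{-1}$ commute with quaternions.
\end{proof}

Let $\mathcal A\subseteq\mathcal B(X)$ be the bicommutant of the commuting operators $R(-1)$ and $\Rb(-1)$. It is a commutative unital algebra, closed under strong limits and under bounded inverses. Since $R(z)=R(-1)\big(1+(z+1)R(-1)\big)^{-1}$, it contains every $R(z)$, and likewise every $\Rb(z)$.

\begin{lem}\label{lem_Matrix}
For $z\notin\overline{\Sigma_\omega}$, the matrix \eqref{Eq_M} has the resolvent
\begin{equation}\label{Eq_Resolvent}
\bR(z):=(z-M)^{-1}=\begin{pmatrix}R&-2R\Rb&2R(R+\Rb)&-4R^2\Rb\\ 0&\Rb&R-\Rb&2R\Rb\\ 0&0&R&0\\ 0&0&0&R\end{pmatrix}.
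\end{equation}
It satisfies bounds of the form \eqref{Eq_Type} with $3\alpha$ in place of $\alpha$.
\end{lem}

\begin{proof}
We solve $(z-M)v=w$ from the bottom row upwards. This gives $v_4=Rw_4$, $v_3=Rw_3$ and, since $\Rb(T-\Tb)R=R-\Rb$,
\[
v_2=\Rb w_2+(R-\Rb)w_3+2R\Rb w_4,\qquad v_1=R(w_1-2v_2+4v_3).
\]
This is \eqref{Eq_Resolvent}. Every entry is a linear combination of products of one to three of the factors $R,\Rb$, so the bounds follow from Lemma \ref{lem_Kernels}.
\end{proof}

\section{The $\omega$-functional calculi for decaying functions}\label{sec_Decaying}

We denote by $\Psi_L^{a,b}$ the set of all $f\in\mathcal{SH}_L(S_\theta)$ such that, for some $C,\delta>0$,
\[
|f(s)|\leq C\begin{cases}|s|^{a-1+\delta},&|s|\leq1,\\ |s|^{b-1-\delta},&|s|\geq1.\end{cases}
\]
Its intrinsic elements form the set $\Psi^{a,b}$. We have $\Psi_L^{3\alpha,\beta}\subseteq\Psi_L^{3\alpha,3\beta}$, and every function in the larger class is $O(\min\{|s|^\delta,|s|^{-\delta}\})$. \medskip

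For $\varphi\in(\omega,\theta)$ and $J\in\mathbb S$, let $\gamma_J(t):=|t|\exp(-J\varphi\operatorname{sgn}t)$, $t\neq0$, and
\begin{equation}\label{Eq_Integral}
\int_{\gamma_J}K(s)ds_Jf(s):=\lim_{r\to\infty}\int_{1/r<|t|<r}K(\gamma_J(t))\,\gamma_J'(t)J^{-1}f(\gamma_J(t))\,dt,
\end{equation}
whenever the limit exists in the strong operator topology. It is then a bounded operator.

\begin{defi}\label{defi_Decaying}
We call $f\in\Psi_L^{3\alpha,3\beta}$ \textit{admissible} if, for some $\varphi$ and $J$, the integrals
\begin{align*}
f(T)&:=\frac1{2\pi}\int_{\gamma_J}S_L^{-1}(s,T)ds_Jf(s),&&\textit{($S$-functional calculus)}\\
\D f(T)&:=\frac{-1}{\pi}\int_{\gamma_J}Q_{c,s}^{-1}(T)ds_Jf(s),&&\textit{($Q$-functional calculus)}\\
\Db f(T)&:=\frac1{2\pi}\int_{\gamma_J}P_2^L(s,T)ds_Jf(s),&&\textit{($P_2$-functional calculus)}\\
\Delta f(T)&:=\frac1{2\pi}\int_{\gamma_J}F_L(s,T)ds_Jf(s),&&\textit{($F$-functional calculus)}
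\end{align*}
exist, as well as $f(\Tb)$, which is the first integral with the kernel $S_L^{-1}(s,\Tb)$.
\end{defi}

\begin{rem}\label{rem_Divergence}
Contrary to what \cite[Definition 3.3]{CPS} presupposes, not every $f\in\Psi_L^{3\alpha,3\beta}$ is admissible. On $V=\ell^2(\mathbb N,\mathbb H^2)$ take
\[
T=\Tb=\bigoplus_{n\geq1}\begin{pmatrix}n&n^{5/3}\\ 0&n\end{pmatrix}
\]
with its maximal domain, and $D=\dom(T^2)$. The nonzero entries of $S_L^{-1}(s,T)$ are $(s-n)^{-1}$ and $n^{5/3}(s-n)^{-2}$, and $|s-n|\geq c_\varphi(|s|+n)$ for $s\notin S_\varphi$. So $T$ is of type $(\frac13,\frac13,\omega)$. The function $f(s)=s(1+s)^{-4/3}$ belongs to $\Psi^{1,1}$. On the $n$-th block, the integral for $f(T)$ has the upper right entry $n^{5/3}f'(n)\sim-\frac13n^{1/3}$, so it defines no bounded operator. This example is not used below.
\end{rem}

Let $\Gamma_\varphi$ be the complex path $\zeta(t):=|t|\exp(-i\varphi\operatorname{sgn}t)$, which is the positively oriented boundary of $\Sigma_\varphi$. Integrals over $\Gamma_\varphi$ are understood as in \eqref{Eq_Integral}.

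\begin{lem}\label{lem_Complex_form}
A function $f\in\Psi_L^{3\alpha,3\beta}$ is admissible, with parameters $\varphi$ and $J$, if and only if
\[
\Phi(f):=\frac1{2\pi i}\int_{\Gamma_\varphi}\bR(z)f_\C(z)\,dz
\]
exists, where $f_\C(z)$ acts diagonally on $X^4$. In this case
\begin{equation}\label{Eq_Phi}
\Phi(f)=\begin{pmatrix}f(T)&\D f(T)&\Db f(T)&\Delta f(T)\\ 0&f(\Tb)&f(T)-f(\Tb)&-\D f(T)\\ 0&0&f(T)&0\\ 0&0&0&f(T)\end{pmatrix}.
\end{equation}
In particular, $J$ plays no role. If $f$ is intrinsic, all entries belong to $\mathcal A$.
\end{lem}

\begin{proof}
Let $(K,k)$ be as in Lemma \ref{lem_Kernels}. In the integrand of \eqref{Eq_Integral} we insert $1=\Pi_J+\Pi_{-J}$ to the right of $K$. By \eqref{Eq_Projection} and \eqref{Eq_Kk}, the term containing $\Pi_J$ is
\[
\frac1i\,k(\zeta(t))\,\Pi_J\,f_\C(\zeta(t))\,\zeta'(t).
\]
The integrand of \eqref{Eq_Integral} is invariant under $(J,t)\mapsto(-J,-t)$. Hence the other term is the same expression with $-J$ and $-t$ in place of $J$ and $t$. We substitute $t\mapsto-t$ in that term and add. The projections sum to $1$, so the truncated integral in \eqref{Eq_Integral} equals
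\[
\frac1i\int_{1/r<|t|<r}k(\zeta(t))f_\C(\zeta(t))\,\zeta'(t)\,dt.
\]
Now compare the table in Lemma \ref{lem_Kernels} with \eqref{Eq_Resolvent}. The last assertion holds because $f_\C$ is scalar valued for intrinsic $f$.
\end{proof}

\begin{thm}\label{thm_Decaying}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item[i)] Every $f\in\Psi_L^{3\alpha,\beta}$ is admissible, and its integrals converge absolutely for all $\varphi$ and $J$.
\item[ii)] If $f$ is admissible, $\Phi(f)$ is the same for all angles $\varphi$ for which it exists.
\item[iii)] If $g$ is intrinsic and $g,f,gf$ are admissible, then $\Phi(gf)=\Phi(g)\Phi(f)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use that every $h\in\Psi_L^{3\alpha,3\beta}$, thanks to its decay, satisfies Cauchy's formula
\begin{equation}\label{Eq_Cauchy}
\frac1{2\pi i}\int_{\Gamma_\varphi}\frac{h_\C(z)}{z-w}\,dz=\begin{cases}h_\C(w),&w\in\Sigma_\varphi,\\ 0,&w\notin\overline{\Sigma_\varphi}.\end{cases}
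\end{equation}

In the \textit{first step} let $f\in\Psi_L^{3\alpha,\beta}$. By Lemma \ref{lem_Matrix},
\begin{equation}\label{Eq_Decay}
\Vert\bR(z)\Vert\,\Vert f_\C(z)\Vert\leq C|z|^{-1}\min\{|z|^\delta,|z|^{-\delta}\},\qquad\varphi\leq|\arg z|<\theta.
\end{equation}
Together with \eqref{Eq_Kk} for $\pm J$, this proves i). It also shows that the integrals over the arcs $|z|=r$ between two contours vanish as $r\to0$ and $r\to\infty$. Cauchy's theorem then gives ii) for this $f$. \medskip

In the \textit{second step} let $g\in\Psi^{3\alpha,\beta}$, and let $f$ be admissible with angle $\varphi$. Since $f$ is bounded, $gf\in\Psi_L^{3\alpha,\beta}$. Choose $\psi\in(\omega,\varphi)$. The resolvent identity $(w-z)\bR(z)\bR(w)=\bR(z)-\bR(w)$ and \eqref{Eq_Cauchy} give
\[
\Phi(g)\bR(w)=\frac1{2\pi i}\int_{\Gamma_\psi}\frac{\bR(z)g_\C(z)}{w-z}\,dz,\qquad w\in\Gamma_\varphi.
\]
We multiply by $f_\C(w)$ from the right and integrate over $\Gamma_\varphi$. The double integral converges absolutely, because $|w-z|\geq c|w|$ and both $\Vert\bR(z)g_\C(z)\Vert$ and $\Vert f_\C(w)\Vert/|w|$ are integrable. By Fubini's theorem and \eqref{Eq_Cauchy},
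\[
\Phi(g)\Phi(f)=\frac1{2\pi i}\int_{\Gamma_\psi}\bR(z)g_\C(z)f_\C(z)\,dz=\Phi(gf).
\]

In the \textit{third step} we remove the extra decay assumptions. Let $u(s):=(1+s)^{-1}$ and $U:=-\bR(-1)$. Since $2\beta\leq1$, multiplication by $u$ maps $\Psi_L^{3\alpha,3\beta}$ into $\Psi_L^{3\alpha,\beta}$. From $U\bR(z)=(\bR(z)+U)/(1+z)$ and \eqref{Eq_Cauchy} we get
\[
U\Phi(f)=\Phi(uf)
\]
for every admissible $f$. As $U$ is injective, ii) follows from the first step. Likewise, iii) follows from the second step through
\[
U\Phi(g)\Phi(f)=\Phi(ug)\Phi(f)=\Phi(ugf)=U\Phi(gf).\qedhere
\]
\end{proof}

The entries $(1,1)$, $(2,4)$, $(1,2)$, $(1,3)$ and $(1,4)$ of the identity in iii) are, in this order, the product rules of \cite[Theorem 3.9]{CPS}.

\begin{cor}\label{cor_Product}
If $g$ is intrinsic and $g,f,gf$ are admissible, then
\begin{subequations}\label{Eq_Product}
\begin{align}
(gf)(T)&=g(T)f(T),\\
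\D(gf)(T)&=\D g(T)f(T)+g(\Tb)\D f(T),\label{Eq_Q1}\\
\D(gf)(T)&=\D g(T)f(\Tb)+g(T)\D f(T),\label{Eq_Q2}\\
\Db(gf)(T)&=\Db g(T)f(T)+g(T)\Db f(T)+\D g(T)\big(f(T)-f(\Tb)\big),\\
\Delta(gf)(T)&=\Delta g(T)f(T)+g(T)\Delta f(T)-\D g(T)\D f(T).
\end{align}
\end{subequations}
\end{cor}

\section{The $H^\infty$-functional calculi}\label{sec_Growing}

In this section $T$ and $\Tb$ are also assumed to be injective. Let $\mathcal F_L(S_\theta)$ be the set of all $f\in\mathcal{SH}_L(S_\theta)$ with $|f(s)|\leq C(|s|^\kappa+|s|^{-\kappa})$ for some $C,\kappa>0$. Its intrinsic elements form the set $\mathcal F(S_\theta)$. We recall the construction of \cite[Definition 4.2]{CPS}.

\begin{defi}\label{defi_Growing}
A \textit{regularizer} of $f\in\mathcal F_L(S_\theta)$ is an intrinsic function $e$ such that $e$ and $h:=ef$ are admissible and $e(T),e(\Tb)$ are injective. In operator formulas we abbreviate $e(T),e(\Tb),\D e(T),\Db e(T),\Delta e(T)$ by $e,\overline e,\D e,\Db e,\Delta e$, and similarly for $h$. The \textit{$H^\infty$-functional calculi} are
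\begin{align*}
\text{i)}&&f(T)&:=e^{-1}h,\\
\text{ii)}&&\D f(T)&:=(e\overline e)^{-1}\big(e\,\D h-\D e\;h\big),\\
\text{iii)}&&\Db f(T)&:=(e^2\overline e)^{-1}\big(e\overline e\,\Db h-\overline e\,\Db e\;h+e\,\D e\;\overline h-\overline e\,\D e\;h\big),\\
\text{iv)}&&\Delta f(T)&:=(e^2\overline e)^{-1}\big(e\overline e\,\Delta h-\overline e\,\Delta e\;h+e\,\D e\;\D h-(\D e)^2h\big).
\end{align*}
We also set $f(\Tb):=\overline e^{\,-1}\overline h$. Each of these operators carries its natural domain.
\end{defi}

To calculate with such expressions, let $\mathcal I$ be the multiplicative set of injective elements of $\mathcal A$. We regard $\mathcal B(X)$ as a left $\mathcal A$-module and form the usual fractions $B/a$ with $B\in\mathcal B(X)$ and $a\in\mathcal I$, see \cite[Chapter 3]{AM}. They make up a module $\mathcal I^{-1}\mathcal B(X)$ over the commutative ring $\mathcal I^{-1}\mathcal A$. Since denominators are injective, $B/a=B'/a'$ holds exactly when $a'B=aB'$. In particular, we can identify $B$ with $B/1$.

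\begin{lem}\label{lem_Fractions}
The operator $[B/a]:=a^{-1}B$ is closed and, including its domain, depends only on the fraction $B/a$. For $\xi,\eta\in\mathcal I^{-1}\mathcal B(X)$ and $p\in\mathcal I^{-1}\mathcal A$ we have
\[
[\xi]\pm[\eta]\subseteq[\xi\pm\eta]\qquad\text{and}\qquad[p][\xi]\subseteq[p\xi].
\]
\end{lem}

\begin{proof}
The graph of $a^{-1}B$ is the closed set $\{(v,w)\mid Bv=aw\}$. It does not change when $(B,a)$ is replaced by $(a'B,a'a)$ with $a'\in\mathcal I$, which proves the first assertion. The first inclusion is clear once $\xi$ and $\eta$ have a common denominator. For the second, let $\xi=B/a$ and $p=b/c$. If $Bv=aw$ and $bw=cw'$, then $bBv=abw=acw'$.
\end{proof}

We can now prove the main result, \cite[Theorem 4.3]{CPS}, together with the closedness of the calculi.

\begin{thm}\label{thm_Main}
Let $\alpha\geq\frac13$, $\beta\in(0,\frac13]$, $0<\omega<\theta<\pi$, and let $T$ be of type $(\alpha,\beta,\omega)$ with $T,\Tb$ injective. Then every $f\in\mathcal F_L(S_\theta)$ has a regularizer. The operators of Definition \ref{defi_Growing} are closed and, including their domains, independent of the regularizer.
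\end{thm}

\begin{proof}
For the \textit{existence of a regularizer} we take, as in \cite{CPS},
\[
\rho(s):=\frac{s^n}{(1+s)^{2n}}=\big(u(s)-u(s)^2\big)^n,\qquad u(s)=(1+s)^{-1},
\]
with an integer $n>\kappa+3\alpha$, where $\kappa$ is the growth exponent of $f$. Then $\rho$ and $\rho f$ lie in $\Psi_L^{3\alpha,\beta}$, so they are admissible. Put $A:=(1+T)^{-1}$. Near $z=-1$ we have $R(z)=-\sum_{j\geq0}(1+z)^jA^{j+1}$, so $R(z)(1+z)^{-m}$ has the residue $-A^m$ for $m\geq1$. We close $\Gamma_\varphi$ to the left. The arcs at $0$ and $\infty$ do not contribute, since there the integrand $R(z)\rho_\C(z)$ obeys the bound in \eqref{Eq_Decay}. Therefore
\[
\rho(T)=-\operatorname*{Res}_{z=-1}R(z)\rho_\C(z)=(A-A^2)^n=(TA^2)^n,
\]
which is injective. The same holds for $\rho(\Tb)$, so $\rho$ is a regularizer. \medskip

For the \textit{independence}, let $e$ be any regularizer of $f$. By \eqref{Eq_Phi}, $\Phi(e)$ is a triangular matrix over $\mathcal A$ with diagonal entries in $\mathcal I$. It is thus invertible over $\mathcal I^{-1}\mathcal A$, and so is $\Phi(\rho)$. The functions $\rho e$ and $\rho ef$ lie in $\Psi_L^{3\alpha,\beta}$, and Theorem \ref{thm_Decaying} gives
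\[
\Phi(\rho)\Phi(e)=\Phi(e)\Phi(\rho)\qquad\text{and}\qquad\Phi(\rho)\Phi(ef)=\Phi(\rho ef)=\Phi(e)\Phi(\rho f).
\]
Consequently, the matrix of fractions
\begin{equation}\label{Eq_Y}
Y(f):=\Phi(e)^{-1}\Phi(ef)=\Phi(\rho)^{-1}\Phi(\rho f)
\end{equation}
does not depend on $e$. \medskip

It remains to \textit{identify its entries}. Solving $\Phi(e)Y(f)=\Phi(h)$ from the bottom row upwards, we find
\begin{equation}\label{Eq_Y_entries}
Y(f)=\begin{pmatrix}y_S&y_Q'&y_P&y_F\\ 0&\overline y_S&y_S-\overline y_S&-y_Q\\ 0&0&y_S&0\\ 0&0&0&y_S\end{pmatrix},
\end{equation}
where
\begin{align*}
y_S&=\frac he,&y_Q&=\frac{\D h-\D e\;y_S}{\overline e},&y_P&=\frac{\Db h-\Db e\;y_S-\D e\,(y_S-\overline y_S)}{e},\\
\overline y_S&=\frac{\overline h}{\overline e},&y_Q'&=\frac{\D h-\D e\;\overline y_S}{e},&y_F&=\frac{\Delta h-\Delta e\;y_S+\D e\;y_Q}{e}.
\end{align*}
Written over the denominators $e$, $e\overline e$, $e^2\overline e$ and $e^2\overline e$, the fractions $y_S$, $y_Q$, $y_P$ and $y_F$ have exactly the numerators in Definition \ref{defi_Growing} i)--iv). Hence
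\[
f(T)=[y_S],\quad\D f(T)=[y_Q],\quad\Db f(T)=[y_P],\quad\Delta f(T)=[y_F],\quad f(\Tb)=[\overline y_S],
\]
and Lemma \ref{lem_Fractions} completes the proof.
\end{proof}

The same matrix yields the product rules of \cite[Theorem 4.6]{CPS}.

\begin{thm}
Under the assumptions of Theorem \ref{thm_Main}, let $g\in\mathcal F(S_\theta)$ and $f\in\mathcal F_L(S_\theta)$. Then the five rules \eqref{Eq_Product} hold for the $H^\infty$-functional calculi, with $\supseteq$ in place of $=$.
\end{thm}

\begin{proof}
Take $\rho$ as above, with $n$ large enough for both $g$ and $f$. Then $\rho^2$ is a regularizer of $gf$. With $e=\rho$ and $h=\rho f$, the rules \eqref{Eq_Q1} and \eqref{Eq_Q2} for the product $eh$ give
\[
e\,\D h-\D e\;h=\overline e\,\D h-\D e\;\overline h,
\]
that is, $y_Q=y_Q'$ in \eqref{Eq_Y_entries}. So $Y(f)$ has the same pattern as \eqref{Eq_Phi}, and so do $Y(g)$ and $Y(gf)$. The entries of $Y(g)$ lie in $\mathcal I^{-1}\mathcal A$. Since $\Phi(\rho g)$ commutes with $\Phi(\rho)$ by Theorem \ref{thm_Decaying}, formula \eqref{Eq_Y} gives
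\[
Y(g)Y(f)=\Phi(\rho)^{-2}\Phi(\rho g)\Phi(\rho f)=\Phi(\rho^2)^{-1}\Phi(\rho^2gf)=Y(gf).
\]
The entries of this identity are the rules \eqref{Eq_Product} for fractions. Lemma \ref{lem_Fractions} turns them into the stated inclusions.
\end{proof}

\end{document}
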